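\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,mathrsfs,enumitem}

\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\newtheorem{maincor}[mainthm]{Corollary}
\newtheorem{lemma}{Lemma}[section]

\newcommand{\Pow}{\mathscr{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\ZF}{\mathsf{ZF}}
\newcommand{\ZFC}{\mathsf{ZFC}}
\newcommand{\DC}{\mathsf{DC}}
\newcommand{\inj}{\preccurlyeq}
\newcommand{\sur}{\preccurlyeq^{*}}
\newcommand{\rstr}{{\upharpoonright}}
\DeclareMathOperator{\ran}{ran}
\DeclareMathOperator{\Fn}{Fn}

\begin{document}

\title[How much of the power set must be missed?]{How much of the power set must a function on $\kappa\times M$ miss?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Peng and Shen proved in $\ZF$ that, for infinite $M$, no function from $\omega\times M$ to $\Pow(M)$ is surjective. We prove in $\ZF$ that if $\kappa$ is any aleph onto which $M$ maps, then for every $\Phi:\kappa\times M\to\Pow(M)$ there is an explicitly definable bijection between $\Pow(M)$ and $\Pow(M)\setminus\ran\Phi$. We determine the least ordinal $\eta$, when there is one, such that $\eta\times M$ maps onto $\Pow(M)$, and we prove a version of Cantor's theorem for arbitrary covers. Well-orderability of the factor $\kappa$ is essential. It is consistent with $\ZF+\DC$ that $\R\times M$ maps onto $\Pow(M)$ for some $M\supseteq\R$, and it is consistent with $\ZF$ that $[X]^2$ maps onto $\Pow(X)$ for some infinite set $X$ of reals.
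\end{abstract}

\maketitle

\section{Introduction}

We work in $\ZF$. We write $X\inj Y$ if $X$ injects into $Y$, and $X\sur Y$ if some partial function maps $Y$ onto $X$. An \emph{aleph} is an infinite initial ordinal. The \emph{Lindenbaum number} $\aleph^*(X)$ is the least ordinal $\alpha$ with $\alpha\not\sur X$; it is an aleph when $X$ is infinite. We put $\R=2^\omega$ and $\Theta=\aleph^*(\R)$.

\subsection*{Previous results}
Cantor's theorem was strengthened in $\ZF$ by Specker \cite{Sp}, Forster \cite{Fo} and Shen \cite{Sh}, among others. The best results we know on the problem considered here are the following.

\begin{enumerate}[leftmargin=*]
\item Peng and Shen \cite{PS} proved that if $M$ is infinite, then $\omega\times M$ does not map onto $\Pow(M)$.
\item Peng, Shen and Wu \cite{PSW} showed, by a permutation model, that it is consistent with $\ZF$ that $[A]^2$ maps onto $\Pow(A)$ for some infinite set $A$. This solved Truss's dual Specker problem.
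\item Ryan-Smith \cite[Theorem 2.3]{RS} reports an unpublished theorem of Peng, related to the key lemma of \cite{PS}: Lindenbaum numbers are productive when one factor is well-orderable. That is, $\aleph^*(\kappa\times M)=\max(\kappa^+,\aleph^*(M))$ for alephs $\kappa$ and infinite $M$.
\item By a theorem of Tarski (see \cite{Si}), if $\omega\inj M$ and $S\subseteq\Pow(M)$ is in bijection with $M$, then $\Pow(M)\setminus S$ is in bijection with $\Pow(M)$.
\end{enumerate}

\subsection*{New results}
Our main theorem replaces $\omega$ in (1) by larger alephs. It also replaces ``some set is missed'' by the strongest possible conclusion about the number of missed sets.

\begin{mainthm}\label{A}
Let $\kappa$ be an aleph and $M$ a set such that
\begin{equation}\tag{$*$}\label{star}
\kappa\sur M\qquad\text{or}\qquad\kappa^+\inj\Pow(M).
\end{equation}
Then for every function $\Phi:\kappa\times M\to\Pow(M)$ there is a bijection from $\Pow(M)$ onto $\Pow(M)\setminus\ran\Phi$. Such a bijection can be explicitly defined from $\Phi$ and a function witnessing \eqref{star}.
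\end{mainthm}

As in \cite{PS}, ``explicitly'' means by a single class function without parameters. For $\kappa=\omega$ and $M\neq\emptyset$ the hypothesis is necessary. Indeed, by Kuratowski's theorem $\omega\inj\Pow(M)$ is equivalent to $\omega\sur M$, so if \eqref{star} fails then $\Pow(M)$ is not in bijection with any proper subset of itself.

The next theorem applies to all infinite sets and gives the exact threshold for surjectivity.

\begin{mainthm}\label{B}
Let $M$ be infinite, and suppose that $\eta\times M$ maps onto $\Pow(M)$ for some ordinal $\eta$. Then the least such $\eta$ is the largest aleph onto which $\Pow(M)$ maps. Moreover, $\eta\ge\aleph^*(M)\ge\omega_1$.
\end{mainthm}

The theorem of Peng and Shen is the inequality $\eta\ge\omega_1$. The bound $\eta\ge\aleph^*(M)$ is attained under $\mathsf{GCH}$.

We can also allow $\Phi$ to take many values at each point, with no enumeration of these values given.

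\begin{mainthm}\label{C}
Let $\kappa$ be an aleph and let $\Pow(M)=\bigcup_{i\in\kappa\times M}Y_i$.
\begin{enumerate}[label=\upshape(\alph*),leftmargin=*]
\item If \eqref{star} holds, then $\kappa\inj Y_i$ for some $i$.
\item If $\kappa^+\sur\Pow(M)$, then $\kappa\sur Y_i$ for some $i$.
\end{enumerate}
\end{mainthm}

This gives information about factors that need not be well-orderable.

\begin{maincor}\label{D}
Let $X$ be infinite, let $\theta=\aleph^*(X)$, and suppose that $X\times M$ maps onto $\Pow(M)$. Then $\aleph^*(M)\le\theta$ and $\aleph^*(\Pow(M))\le\theta^+$. If $\theta$ is regular, then $\aleph^*(\Pow(M))\le\theta$.

In particular, $\R\times M$ does not map onto $\Pow(M)$ if $\Pow(\R)\sur M$, or if $\R\sur M$ and $\Theta$ is regular.
\end{maincor}

Finally, we show that $\kappa$ cannot be replaced by $\R$ in Theorem~\ref{A}, and that neither regularity assumption in Corollary~\ref{D} can be dropped.

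\begin{mainthm}\label{E}
If $\ZF$ is consistent, then so is each of the following theories.
\begin{enumerate}[label=\upshape(\alph*),leftmargin=*]
\item $\ZF$ + there is an infinite $X\subseteq\R$ such that $[X]^2$ maps onto $\Pow(X)$, with $\aleph^*(X)=\omega_1$ and $\aleph^*(\Pow(X))=\omega_2$.
\item $\ZF+\DC$ + there is a set $M\supseteq\R$ such that $\R\times M$ maps onto $\Pow(M)$.
\end{enumerate}
\end{mainthm}

Both parts strengthen (2). Part (a) gives a counterexample that is a set of reals. Since $\R\times M\subseteq M^2$, part (b) gives one in the presence of dependent choice.

\subsection*{Methods and credit}
We replace the transfinite recursion of \cite{PS} by a count in Vop\v{e}nka's algebra of ordinal definable subsets of $M$, using the Erd\H{o}s--Tarski theorem. The resulting Lemma~\ref{count}(b) is a definable form of Peng's identity (3), and we do not claim that identity as new. A uniform version of (3), inserted in the recursion of \cite{PS}, would show that $\Phi$ in Theorem~\ref{A} is not surjective. The bijection needs a further argument (Lemma~\ref{sum}), and to our knowledge Theorem~\ref{A} is new even for $\kappa=\omega$.

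From \cite{PSW} we take the idea of a tower of levels in which pairs from higher levels code the subsets definable over lower levels. The model for Theorem~\ref{E}(a) is a variant of the Feferman--Levy model \cite{FL}.

\section{Counting definable sets}\label{sec:count}

Fix a set $M$, an aleph $\kappa$, and a finite tuple $p$ of sets that has $M$ as an entry. Until the end of Section~\ref{sec:covers}, \emph{definable} means ordinal definable from $p$. We use these standard facts of $\ZF$ (see \cite[Chapter 13]{Je}).
\begin{itemize}[leftmargin=*]
\item The definable sets form a class with a canonical well-ordering $<_p$. The class and the well-ordering are given by fixed formulas with parameter $p$.
\item The class $H$ of hereditarily definable sets is a transitive model of $\ZFC$ containing all ordinals. (It need not contain $M$ or $p$.)
\end{itemize}

Let $\mathcal A$ be a definable set all of whose elements are definable. Its $<_p$-increasing enumeration $e:\gamma\to\mathcal A$ is definable, and we put
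\[
\|\mathcal A\|=|\gamma|^H .
\]
Under $e$, the definable subsets of $\mathcal A$ correspond exactly to the subsets of $\gamma$ lying in $H$. The same holds for relations, operations and ordinal-indexed families of subsets. We may therefore apply theorems of $\ZFC$ to such objects, with $\|\cdot\|$ as cardinality.

Let $\B$ be the set of definable subsets of $M$, and put
\begin{align*}
\lambda&=\|\B\|,\\
\sigma&=\text{the least ordinal onto which no definable partial function maps }M,\\
\tau&=\max\bigl(\sigma,(\kappa^+)^H\bigr).
\end{align*}
No definable partial function maps $M$ onto an ordinal above $\sigma$ either, since it could be restricted to one with range $\sigma$. Call a definable set $\mathcal A$ of definable sets \emph{small} if $\|\mathcal A\|<\tau$.

We need the following theorem of $\ZFC$, due to Erd\H{o}s and Tarski \cite{ET}; see \cite[Theorem 7.15]{Je}. \emph{If $B$ is an infinite complete Boolean algebra, then the least cardinal $\mu$ such that $B$ has no family of $\mu$ pairwise disjoint nonzero elements is regular and uncountable.}

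\begin{lemma}\label{count}
\leavevmode
\begin{enumerate}[label=\upshape(\alph*),leftmargin=*]
\item In $H$, $\tau$ is a regular cardinal greater than $\kappa$.
\item If $f$ is a definable partial function on $\kappa\times M$, then the set of definable elements of $\ran f$ is small.
\item If some entry of $p$ is a function witnessing \eqref{star}, then $\B$ is not small.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) A definable partial function from $M$ onto an ordinal $\alpha$ amounts to a definable $\alpha$-sequence of pairwise disjoint nonempty members of $\B$. So if $\B$ is finite, then $\sigma$ is finite and $\tau=(\kappa^+)^H$.

Suppose that $\B$ is infinite. The union of a definable subset of $\B$ belongs to $\B$. Hence the copy of $(\B,\subseteq)$ in $H$ is an infinite complete Boolean algebra in $H$. By the Erd\H{o}s--Tarski theorem, $\sigma$ is a regular cardinal in $H$. Therefore so is $\tau$.

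(b) For $\xi<\kappa$, let $\mathcal A_\xi$ be the set of definable elements of $f[\{\xi\}\times M]$. Sending $m$ to the position of $f(\xi,m)$ in $(\mathcal A_\xi,<_p)$ is a definable partial function from $M$ onto the order type of $\mathcal A_\xi$. Thus $\|\mathcal A_\xi\|<\sigma\le\tau$. The sequence $\langle\mathcal A_\xi:\xi<\kappa\rangle$ is definable, so its union is small by (a).

(c) Let $\mu<\sigma$, and let $g$ be a definable partial function from $M$ onto $\mu$. Then $Z\mapsto g^{-1}[Z]$ is a definable injection from $\Pow(\mu)\cap H$ into $\B$. By Cantor's theorem in $H$, $\mu<\lambda$. Hence $\sigma\le\lambda$.

If $p$ contains a witness to $\kappa\sur M$, then $\kappa<\sigma\le\lambda$. If $p$ contains an injection from $\kappa^+$ into $\Pow(M)$, then its values are definable, and again $\kappa<\lambda$. As $\lambda$ is a cardinal of $H$, in both cases $(\kappa^+)^H\le\lambda$. So $\tau\le\lambda$.
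\end{proof}

There are definable bijections from $\kappa$ onto $2\times\kappa$ and onto $\kappa\times\kappa$. Hence (b) remains true if the domain $\kappa\times M$ is multiplied by finitely many further factors $2$ or $\kappa$.

\section{Proof of Theorem~\ref{A}}

Let $p=(M,\Phi,w)$, where $w$ witnesses \eqref{star}, and let $S=\ran\Phi$. Write $+$ for symmetric difference, so that $\B$ is a subgroup of $(\Pow(M),+)$. We shall place infinitely many disjoint copies of $S$ outside $S$, by translating the fibres of $\Phi$ by suitable members of $\B$.

For $\xi<\kappa$ and $m\in M$, let
\[
F(\xi,m)=\{x\in M:\Phi(\xi,x)=\Phi(\xi,m)\}.
\]
For each $\xi$, the set $\mathcal F_\xi=\{F(\xi,m):m\in M\}$ is a partition of $M$. Put
\[
\mathcal F=\bigcup_{\xi<\kappa}\mathcal F_\xi,\qquad
\mathcal T=S\cup\mathcal F,\qquad
\mathcal E=\B\cap\{F+T:F\in\mathcal F,\ T\in\mathcal T\}.
\]
The set $\mathcal T$ is the range of a definable function on $2\times\kappa\times M$. A sum $F+T$ depends on two points of $M$, so Lemma~\ref{count}(b) does not apply to $\mathcal E$ directly. Disjointness of the fibres lets us eliminate one of the two points.

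\begin{lemma}\label{sum}
$\mathcal E$ is small.
\end{lemma}

\begin{proof}
For $\xi<\kappa$ and $T\in\mathcal T$, let
\[
\mathcal E(\xi,T)=\{D\in\B:D+T\in\mathcal F_\xi\}.
\]
Then $\mathcal E=\mathcal E_0\cup\mathcal E_1$, where $\mathcal E_0$ is the union of the sets $\mathcal E(\xi,T)$ with $T\in\B$, and $\mathcal E_1$ is the union of those with $T\notin\B$.

If $T\in\B$ and $D\in\mathcal E(\xi,T)$, then both $T$ and $D+T$ lie in $\mathcal T\cap\B$. So every member of $\mathcal E_0$ is a sum of two members of $\mathcal T\cap\B$. That set is small by Lemma~\ref{count}(b), and hence $\mathcal E_0$ is small.

Suppose that $\mathcal E(\xi,T)$ has three distinct elements $D_0,D_1,D_2$. The sets $F_k=D_k+T$ are distinct members of $\mathcal F_\xi$, so they are pairwise disjoint. Therefore
\[
F_0=(F_0+F_1)\cap(F_0+F_2)=(D_0+D_1)\cap(D_0+D_2)\in\B,
\]
and $T=D_0+F_0\in\B$. Consequently, if $T\notin\B$, then $\mathcal E(\xi,T)$ has at most two elements.

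For $k<2$, $\xi<\kappa$ and $T\in\mathcal T\setminus\B$, send $(k,\xi,T)$ to the element in position $k$ of $(\mathcal E(\xi,T),<_p)$, if there is one. This is a definable partial function from $2\times\kappa\times\mathcal T$ onto $\mathcal E_1$. So $\mathcal E_1$ is the range of a definable partial function on $2\times\kappa\times2\times\kappa\times M$, and it is small by Lemma~\ref{count}(b).
\end{proof}

Let $\mathcal G$ be the subgroup of $\B$ generated by $\mathcal E$. It is small, because $\|\mathcal G\|\le\max(\omega,\|\mathcal E\|)$. By Lemma~\ref{count}(a) and (c), the index of $\mathcal G$ in $\B$, computed in $H$, is greater than $\kappa$. Using choice in $H$, we obtain a definable family
\[
\langle D_{n,\xi}:n<\omega,\ \xi<\kappa\rangle
\]
of members of $\B\setminus\mathcal G$ lying in pairwise distinct cosets of $\mathcal G$.

For $s\in S$, let $\xi(s)$ be the least $\xi$ such that $s\in\Phi[\{\xi\}\times M]$, and let
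\[
F_s=\{m\in M:\Phi(\xi(s),m)=s\}\in\mathcal F .
\]
Define $j:\omega\times S\to\Pow(M)$ by
\[
j(n,s)=F_s+D_{n,\xi(s)}.
\]

The range of $j$ is disjoint from $S$. Indeed, if $j(n,s)=t\in S$, then $D_{n,\xi(s)}=F_s+t$ belongs to $\mathcal E\subseteq\mathcal G$, contrary to its choice.

The function $j$ is injective. Indeed, if $j(n,s)=j(n',s')$, then
\[
D_{n,\xi(s)}+D_{n',\xi(s')}=F_s+F_{s'}\in\mathcal E\subseteq\mathcal G.
\]
Hence $n=n'$ and $\xi(s)=\xi(s')$, and so $F_s=F_{s'}$. For any $m$ in this nonempty set, $s=\Phi(\xi(s),m)=s'$.

Now define $h$ on $\Pow(M)$ by
\[
h(s)=j(0,s),\qquad h(j(n,s))=j(n+1,s)\qquad(s\in S,\ n<\omega),
\]
and $h(A)=A$ for all other $A$. Then $h$ is a definable bijection from $\Pow(M)$ onto $\Pow(M)\setminus S$. The $<_p$-least such bijection is given by a fixed formula in $p$, and $M$ can be read off from $\Phi$. This proves the last assertion of the theorem. \qed

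\section{Covers and the exact threshold}\label{sec:covers}

\begin{proof}[Proof of Theorem~\ref{C}]
(a) Let $p$ consist of $M$, the family $\langle Y_i:i\in\kappa\times M\rangle$, and a witness to \eqref{star}. Suppose that $\kappa$ injects into no $Y_i$. Then each $(Y_i\cap\B,<_p)$ has order type less than $\kappa$. Let $f(\zeta,i)$ be its element in position $\zeta$, if there is one. Then $f$ is a definable partial function from $\kappa\times\kappa\times M$ onto $\B$. This contradicts Lemma~\ref{count}(b) and (c).

(b) Let $g$ map $\Pow(M)$ onto $\kappa^+$, and let $p$ consist of $M$, the family $\langle Y_i\rangle$, and $g$. Suppose that $\kappa\not\sur Y_i$ for all $i$. Then each $g[Y_i]$ has order type less than $\kappa$. Enumerating these sets in increasing order gives a definable partial function from $\kappa\times\kappa\times M$ onto $\kappa^+$. By Lemma~\ref{count}(b), $\kappa^+=\|\kappa^+\|<\tau$. Since $(\kappa^+)^H\le\kappa^+$, it follows that $\sigma=\tau>\kappa$, and so $\kappa\sur M$. By (a), $\kappa\inj Y_i$ for some $i$, a contradiction.
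\end{proof}

\begin{proof}[Proof of Theorem~\ref{B}]
Let $\eta$ be least, and let $\Phi$ map $\eta\times M$ onto $\Pow(M)$.

We first show that $\omega\sur M$. Each set $Y_m=\Phi[\eta\times\{m\}]$ is well-orderable. If some $Y_m$ is infinite, then $\omega\inj\Pow(M)$, and Kuratowski's theorem applies. Otherwise, send $m$ to the largest size of a finite member of $Y_m$, or to $0$ if there is none. Since $M$ has finite subsets of every size, this function has infinite range in $\omega$. In both cases $\aleph^*(M)\ge\omega_1$.

By Theorem~\ref{A} with $\kappa=\omega$, the ordinal $\eta$ is infinite, so by minimality it is an aleph. By Theorem~\ref{A} with $\kappa=\eta$, we have $\eta\not\sur M$. Thus $\eta\ge\aleph^*(M)$.

Send each $A\subseteq M$ to the least $\xi$ such that $A\in\Phi[\{\xi\}\times M]$, and let $Z\subseteq\eta$ be the range of this map. Then $\Phi[Z\times M]=\Pow(M)$, so $Z$ has order type $\eta$ by minimality. Hence $\eta\sur\Pow(M)$. Finally, Theorem~\ref{C}(b), applied to the cover $Y_i=\{\Phi(i)\}$, shows that $\eta^+\not\sur\Pow(M)$.
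\end{proof}

\begin{proof}[Proof of Corollary~\ref{D}]
Let $\Phi$ map $X\times M$ onto $\Pow(M)$, and put $Y_{(\xi,m)}=\Phi[X\times\{m\}]$ for $\xi<\theta$ and $m\in M$. None of these sets maps onto $\theta$. By Theorem~\ref{C}, $\theta\not\sur M$ and $\theta^+\not\sur\Pow(M)$.

Suppose that $\theta$ is regular and $\theta\sur\Pow(M)$. Then some $g$ maps $X\times M$ onto $\theta$. Each $g[X\times\{m\}]$ has order type less than $\theta$, so its supremum is less than $\theta$. These suprema form an unbounded subset of $\theta$, which has order type $\theta$. This gives $\theta\sur M$, a contradiction.

For the last assertion, note that $\Theta\sur\Pow(\R\times\R)$, by sending each prewellordering of a set of reals to its length. Hence $\Theta\sur\Pow(\R)$. So $\Pow(\R)\sur M$ implies $\Theta\sur M$. Also, $\R\sur M$ implies $\Pow(\R)\inj\Pow(M)$, and hence $\Theta\sur\Pow(M)$. Now apply the first part with $X=\R$.
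\end{proof}

\section{Proof of Theorem~\ref{E}}

\subsection{Conventions}
We force over $L$, with the usual convention that generic filters exist. Each of our forcings consists of all finite partial functions $q$ on some set $D$ such that $q(d)$ lies in a prescribed set depending on $d$. We identify a generic filter with its union. Changing finitely many values of a generic function gives a generic function with the same extension. As usual, $\Fn(I,J)$ is the set of finite partial functions from $I$ to $J$.

\begin{lemma}\label{hom}
Consider such a forcing in a model $U$ of $\ZFC$. Let $D_0\subseteq D$, and let $\psi$ be a sentence of the forcing language. Suppose that the truth value of $\psi$ is never affected by changing a $U$-generic function at finitely many points outside $D_0$. Then $q\Vdash\psi$ implies $q\rstr D_0\Vdash\psi$.
\end{lemma}

\begin{proof}
A generic function extending $q\rstr D_0$ can be made to extend $q$ by finitely many changes outside $D_0$.
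\end{proof}

We refer to the case $D_0=\emptyset$ as \emph{homogeneity}. It says that a sentence invariant under finite changes is true in the extension if and only if the empty condition forces it. In particular, if $Y\in U$ and $\psi(\check y)$ is invariant for each $y\in Y$, then the set of $y\in Y$ for which $\psi(y)$ holds belongs to $U$.

In each construction we specify, in a generic extension $L[G]$, a set $E$ and a set $Z$ definable from $E$. We then let $N$ be the class of sets that are hereditarily definable in $L[G]$ from $E$, ordinals, and finitely many elements of $Z$. This is a transitive model of $\ZF$, by the standard argument for relativized $\mathrm{HOD}$ (see \cite[Chapter 13]{Je}). Every subset of $N$ definable in $L[G]$ from such parameters belongs to $N$. We write $\dot E$ for the natural name of $E$, also when $L[G]$ is regarded as an extension of an intermediate model.

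\subsection{A set of reals: proof of (a)}
Let $\nu_n=\omega_n^L$. Force with the finite support product
\[
\prod_{n<\omega}\bigl(\Fn(\omega,2)\times\Fn(\omega,\nu_{n+1})\bigr),
\]
and write $G=\langle(c_n,g_n):n<\omega\rangle$. Let $+$ denote coordinatewise addition modulo $2$ on $\R$. Put
\[
U_n=L[G\rstr n],\qquad R_n=\R\cap U_n,\qquad X_n=c_n+R_n,
\]
\[
E=\langle X_n:n<\omega\rangle,\qquad X=\bigcup_nX_n,\qquad Z=\bigcup_nR_n.
\]
Since $R_n=X_n+X_n$, the set $Z$ is definable from $E$. Let $N$ be the resulting model. We have $X_n\subseteq R_{n+1}\setminus R_n$. Hence $X\subseteq Z$, the zero real is not in $X$, and $E,X,Z\in N$.

The product of the first $n$ factors has size at most $\nu_n$ in $L$, so there are at most $\nu_{n+1}$ nice names for reals in it. As $g_n$ maps $\omega$ onto $\nu_{n+1}$,
\begin{equation}\label{ctble}
R_n\text{ is countable in }U_{n+1}.
\end{equation}

Finite changes of $G$ preserve every $U_n$ and every $X_n$. We need one more kind of change. For $x\in X_k$, let $G^x$ be obtained from $G$ by replacing $c_k$ with $x$. Here $x=c_k+r$ with $r\in U_k$, and translation by $r$ induces, in $U_k$, an automorphism of the product of the factors with index at least $k$. By the product lemma, $G^x$ is generic over $L$. It yields the same models $U_n$, the same sequence $E$, and the same extension as $G$.

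\begin{lemma}\label{shape}
For every $A\subseteq X$ in $N$ there are $n<\omega$ and sets $A_0,T\in U_n$, with $A_0\subseteq R_n$ and $T\subseteq\omega\times\Fn(\omega,2)$, such that
\[
A=A_0\cup\bigcup_{(k,s)\in T}\{x\in X_k:s\subseteq x\}.
\]
\end{lemma}

\begin{proof}
Write $A=\{x:L[G]\models\varphi(x,E,a)\}$, where $a$ is a finite tuple of ordinals and elements of $Z$. Choose $n$ with $a\in U_n$, and regard $L[G]$ as an extension of $U_n$ by the remaining factors. By homogeneity, $A_0=A\cap R_n$ belongs to $U_n$. Note that $A_0=A\cap\bigcup_{k<n}X_k$.

Let $T$ be the set of pairs $(k,s)$ with $k\ge n$ such that the condition saying only ``$s\subseteq\dot c_k$'' forces $\varphi(\dot c_k,\dot E,\check a)$. Then $T\in U_n$.

Let $k\ge n$ and $x\in X_k$. Then $x\in A$ if and only if $\varphi(\dot c_k,\dot E,\check a)$ is true when evaluated by $G^x$. Apply Lemma~\ref{hom}, with $D_0$ the set of coordinates of $c_k$. It shows that this happens if and only if $(k,s)\in T$ for some $s\subseteq x$.
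\end{proof}

Fix a recursive coding, ignoring the digit $z(0)$, by which each real $z$ codes a sequence $\langle z_i:i<\omega\rangle$ of reals and a set $T_z\subseteq\omega\times\Fn(\omega,2)$. In $N$, define
\[
\Psi(z)=\bigl(X\cap\{z_i:i<\omega\}\bigr)\cup\bigcup_{(k,s)\in T_z}\{x\in X_k:s\subseteq x\}.
\]
Let $A,n,A_0,T$ be as in Lemma~\ref{shape}. By \eqref{ctble}, there is $z\in R_{n+1}$ with $z(0)=1$, $\{z_i:i<\omega\}=A_0\cup\{0\}$ and $T_z=T$. Then $\Psi(z)=A$. Moreover, $z$ is the sum of the two distinct elements $c_{n+1}$ and $c_{n+1}+z$ of $X$. So, in $N$, the function
\[
\{x,y\}\longmapsto\Psi(x+y)
\]
maps $[X]^2$ onto $\Pow(X)$.

It remains to compute the Lindenbaum numbers in $N$. By \eqref{ctble}, each $R_n$ has an enumeration coded by an element of $Z$, so $R_n$ is countable in $N$. Thus, in $N$, $\Pow(X)=\bigcup_n\Psi[R_n]$ is a countable union of countable sets. Theorem~\ref{C}(a) with $\kappa=\omega_1$ gives $\omega_1\not\sur X$. Since $X_0$ is countably infinite, $\aleph^*(X)=\omega_1$ and $\omega_1\sur\Pow(\omega)\inj\Pow(X)$. Corollary~\ref{D} now gives $\aleph^*(\Pow(X))=\omega_2$. \qed

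\subsection{The factor $\R$: proof of (b)}
Let $\Lambda=\aleph_{\omega_1}$. Force with $\Fn(\Lambda\times\omega,2)$, adding Cohen reals $G=\langle c_i:i<\Lambda\rangle$. The forcing is ccc, so cardinals and cofinalities are preserved. For $\alpha<\omega_1$, put
\[
U_\alpha=L[G\rstr\omega_\alpha],\qquad
W_\alpha=\Pow(\omega_\alpha)\cap U_\alpha,\qquad
I_\alpha=\omega_{\alpha+1}\setminus\omega_\alpha.
\]
Counting nice names gives
\begin{equation}\label{gch}
U_\alpha\models 2^{\aleph_\beta}=\aleph_{\beta+1}\quad\text{for all }\beta\ge\alpha.
\end{equation}
In particular, $U_\alpha$ contains bijections $\pi:I_\alpha\to W_\alpha$. For each of them, let
\[
f_\pi=\{(r,\pi(i)):i\in I_\alpha,\ r\in\R,\ r\text{ differs from }c_i\text{ in finitely many places}\}.
\]
Distinct $c_i$ differ in infinitely many places, so $f_\pi$ is a partial function from $\R$ onto $W_\alpha$. Put
\[
M_\alpha=\{f_\pi:\pi\in U_\alpha\text{ is a bijection from }I_\alpha\text{ onto }W_\alpha\},
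\]
\[
E=\langle M_\alpha:\alpha<\omega_1\rangle,\qquad
M=\R\cup\bigcup_{\alpha<\omega_1}M_\alpha,\qquad
Z=\bigcup_{\alpha<\omega_1}W_\alpha,
\]
where $\R$ is the set of reals of $L[G]$. The sets $M$ and $Z$ are definable from $E$. Let $N$ be the resulting model.

\subsubsection*{Dependent choice}
Let $z_\alpha\in W_\alpha$ code $G\rstr\omega_\alpha$. Every element of $U_\alpha=L[z_\alpha]$ is ordinal definable from $z_\alpha$. Hence $U_\alpha\subseteq N$, and every element of $N$ is ordinal definable from $E$ and $z_\alpha$ for all large enough $\alpha<\omega_1$.

By the ccc, every $\omega$-sequence of ordinals in $L[G]$ lies in some $U_\alpha$. Thus $\R\subseteq N$. Also $M_\alpha\subseteq U_{\alpha+1}$. It follows that $\R,E,M,Z\in N$.

Let $\langle x_n:n<\omega\rangle\in L[G]$ be a sequence of elements of $N$. Choose $\alpha$ such that every $x_n$ is ordinal definable from $E$ and $z_\alpha$. Let $\gamma_n$ be the index of $x_n$ in the canonical enumeration of the sets so definable. The sequence $\langle\gamma_n\rangle$ lies in some $U_\beta$. Therefore $\langle x_n\rangle$ is ordinal definable from $E,z_\alpha,z_\beta$, and it belongs to $N$. As $L[G]$ satisfies choice, $N$ satisfies $\DC$.

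\subsubsection*{Symmetries}
Finite changes of $G$ preserve every $U_\gamma$ and every $f_\pi$, and hence preserve $E$.

Call a permutation $\rho$ of $\Lambda$ \emph{$\beta$-admissible} if it belongs to $U_\beta$, fixes $\omega_\beta$ pointwise, and maps each $I_\gamma$ onto itself. For such $\rho$, the sequence $G^\rho=\langle c_{\rho(i)}:i<\Lambda\rangle$ is generic by the product lemma. It yields the same extension and the same models $U_\gamma$ as $G$. The sets $M_\gamma$ with $\gamma<\beta$ are clearly unchanged. If $\gamma\ge\beta$ and $\pi\in U_\gamma$ is a bijection from $I_\gamma$ onto $W_\gamma$, then
\begin{equation}\label{move}
f_\pi\text{ computed from }G^\rho\quad\text{equals}\quad f_{\pi\circ\rho^{-1}}\text{ computed from }G.
\end{equation}
Since $\rho\in U_\gamma$, the set $M_\gamma$ is unchanged as well. Thus $G^\rho$ yields the same $E$ as $G$. These remarks apply to every generic $G$.

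\medskip
For $z\in Z$, let $\mathcal D(z)$ be the set of subsets of $M$ that are ordinal definable in $L[G]$ from $E$ and $z$.

\begin{lemma}\label{few}
If $1\le\alpha<\omega_1$ and $z\in W_\alpha$, then $|\mathcal D(z)|\le\aleph_{\alpha+2}$ in $L[G]$.
\end{lemma}

\begin{proof}
Let $A\in\mathcal D(z)$. Write $A=\{x:L[G]\models\varphi(x,E,a)\}$ with $a\in U_\alpha$. We split $M$ into three parts, and show that there are at most $\aleph_{\alpha+2}$ possibilities for the trace of $A$ on each part.

\emph{The low levels.} The set $M_{<\alpha}=\bigcup_{\beta<\alpha}M_\beta$ belongs to $U_\alpha$. It has size at most $\aleph_{\alpha+1}$ there, since $|M_\beta|\le\aleph_{\beta+2}$ by \eqref{gch}. By homogeneity over $U_\alpha$, we have $A\cap M_{<\alpha}\in U_\alpha$. By \eqref{gch}, this leaves at most $\aleph_{\alpha+2}$ possibilities.

\emph{The high levels.} Let $\beta\ge\alpha$, and suppose that $f_\pi\in A\cap M_\beta$. By homogeneity over $U_\beta$, the empty condition forces $\varphi(\dot f_\pi,\dot E,\check a)$. Given $f_{\pi'}\in M_\beta$, let $\rho$ be $(\pi')^{-1}\circ\pi$ on $I_\beta$ and the identity elsewhere. Then $\rho$ is $\beta$-admissible. Evaluating the forced statement by $G^\rho$ and using \eqref{move}, we get $f_{\pi'}\in A$.

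So each $M_\beta$ with $\beta\ge\alpha$ is contained in $A$ or disjoint from $A$. By homogeneity over $U_\alpha$, the set $\{\beta<\omega_1:M_\beta\subseteq A\}$ belongs to $U_\alpha$. By \eqref{gch}, this leaves at most $\aleph_{\alpha+1}$ possibilities for $A\cap\bigcup_{\beta\ge\alpha}M_\beta$.

\emph{The reals.} Work in $U_\alpha$, with the forcing $\Q=\Fn((\Lambda\setminus\omega_\alpha)\times\omega,2)$. Let
\[
J=\{\omega_\beta+n:\alpha\le\beta<\omega_1,\ n<\omega\}.
\]
Consider pairs $(q,\dot r)$, where $q\in\Q$ and $\dot r$ is a nice $\Q$-name for a real. By the ccc, each pair involves only countably many indices $i<\Lambda$. Let $\mathcal N$ be the set of pairs involving only indices in $J$. Then $|\mathcal N|\le\aleph_1^{\aleph_0}\le\aleph_{\alpha+1}$. Put
\[
T=\{(q,\dot r)\in\mathcal N:q\Vdash_{\Q}\varphi(\dot r,\dot E,\check a)\}\in U_\alpha.
\]
By \eqref{gch}, there are at most $\aleph_{\alpha+2}$ possibilities for $T$.

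For $\beta\ge\alpha$, any countable subset of $I_\beta$ can be moved into $J\cap I_\beta$ by a permutation of $I_\beta$. Hence every pair $(q,\dot r)$ is carried into $\mathcal N$ by some $\alpha$-admissible $\rho$. The automorphism of $\Q$ induced by any $\alpha$-admissible $\rho$ sends $\dot E$ to a name forced to equal $\dot E$. By the symmetry lemma,
\[
q\Vdash\varphi(\dot r,\dot E,\check a)\iff\rho q\Vdash\varphi(\rho\dot r,\dot E,\check a).
\]
Therefore, in $L[G]$,
\[
A\cap\R=\{\dot r^G:(\rho q,\rho\dot r)\in T\text{ for some }q\subseteq G\text{ in }\Q\text{ and some $\alpha$-admissible }\rho\}.
\]
So $T$ determines $A\cap\R$, by a rule that does not depend on $\varphi$ or $a$.
\end{proof}

\subsubsection*{The surjection}
The sets $W_\alpha$ increase with $\alpha$. So by Lemma~\ref{few}, for every $z\in Z$ the canonical well-ordering of $\mathcal D(z)$ has order type less than $\Lambda$. For $z\in Z$ and $\xi<\Lambda$, let $\Psi(z,\xi)$ be the element of $\mathcal D(z)$ in position $\xi$, or $\emptyset$ if there is none. The range of $\Psi$ is exactly $\Pow(M)\cap N$. Since $\Psi$ is definable from $E$ in $L[G]$, it belongs to $N$.

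Now work in $N$. The partial function
\[
w\longmapsto\bigl(\{\gamma:\min w+1+\gamma\in w\},\ \min w\bigr)\qquad(w\in Z,\ w\ne\emptyset)
\]
maps $Z$ onto $Z\times\Lambda$, because $(z,\xi)$ is the image of $\{\xi\}\cup\{\xi+1+\gamma:\gamma\in z\}$. Finally, evaluation $(r,f)\mapsto f(r)$, for $f\in\bigcup_\alpha M_\alpha$, is a partial function from $\R\times M$ onto $Z$. Altogether,
\[
\Pow(M)\sur Z\times\Lambda\sur Z\sur\R\times M
\]
holds in $N$. This completes the proof of Theorem~\ref{E}. \qed

\end{document}
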